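\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\F}{\mathcal F}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\rk}{\operatorname{rk}}

\title{Generalized lower bounds for graded cubical polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The cubical generalized lower bound conjecture predicts that the cubical $g$-numbers of a cubical polytope are nonnegative. We prove it, in all degrees and dimensions, for polytopes carrying a linear function whose minimum and maximum on each square are attained at opposite vertices. More generally, it suffices to have a combinatorial height function with no critical points of index $1,\dots,\lfloor d/2\rfloor-1$, where $d$ is the dimension. The zones of the polytope are allowed to cross themselves. The inequalities hold in a form refined by height, and in the linear case we characterize equality. For an arbitrary height function we obtain a bound with an explicit error term. The conjecture for arbitrary cubical polytopes is not settled here.
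\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview of the results}

A convex polytope is \emph{cubical} if its facets are combinatorial cubes. Throughout, $P\subset\R^d$ is a cubical polytope of dimension $d\ge4$, and $K$ is its boundary complex. The link $L_v$ of a vertex $v$ is the boundary of a simplicial $(d-1)$-polytope, and has $g$-numbers $g_i(L_v)=h_i(L_v)-h_{i-1}(L_v)$. The cubical $g$-numbers of Adin \cite{adin} are
\begin{equation}\label{gc}
g^c_k(P)=\sum_{i=0}^{k-1}(-1)^{k-1-i}\sum_v g_i(L_v)+(-1)^k2^d,
\qquad 1\le k\le d/2 .
\end{equation}
For example, $g_1^c=f_0-2^d$ and $g_2^c=2f_1-(d+1)f_0+2^d$. Adin asked whether these numbers are always nonnegative. This is the remaining part of the cubical generalized lower bound conjecture of Babson, Billera and Chan \cite{bbc}.

Call $P$ \emph{graded} if there is a linear function, non-constant on every edge, whose minimum and maximum on every $2$-face are attained at opposite vertices.

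We work with a more general notion. A \emph{height function} is a map $\eta$ from the vertices to $\Z$ with the following property: each face of $K$ can be identified with some $[0,1]^m$ so that $\eta$ becomes the sum of the coordinates plus a constant. Let $L_v^-\subset L_v$ be the subcomplex induced on the neighbours of $v$ of smaller height. We count $v$ as a \emph{critical point of index $i$} with multiplicity $\dim\widetilde H^{i-1}(L_v^-;\R)$. Write $\mu_i$ for the number of critical points of index $i$. The function $\eta$ is \emph{admissible} if
$$
\mu_i=0\qquad\text{for }1\le i\le d/2-1 .
$$
Graded polytopes have admissible height functions (Lemma~\ref{graded}).

\medskip\noindent\textbf{Theorem A.} \emph{Let $\eta$ be an admissible height function with minimum $0$. For $1\le k\le d/2$, the polynomial
$$
g_k^c(P;q)=\sum_{i=0}^{k-1}(-1)^{k-1-i}\sum_v g_i(L_v)\,q^{\eta(v)+i}+(-1)^k(1+q)^d
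$$
has nonnegative coefficients. In particular $g_k^c(P)=g_k^c(P;1)\ge0$, and all the conjectured inequalities hold for graded cubical polytopes.}

\medskip
For $k=1$ this says that there are at least $\binom ds$ vertices of height $s$.

Now let $\eta$ be any height function. Put
$$
\rho_j=\sum_{i=0}^j(-1)^{j-i}\mu_i-(-1)^j ,\qquad 0\le j\le d-2 .
$$
These numbers are nonnegative by the Morse inequalities. Join a critical point of index $j$ to one of index $j+1$ if there is an ascending edge path from the first to the second of length between $1$ and $d$. Let $\nu_j$ be the size of a maximum matching in the resulting bipartite graph.

\medskip\noindent\textbf{Theorem A$'$.} \emph{For any height function and $2\le k\le d/2$,
$$
g_k^c(P)\ \ge\ 2^d(\rho_{k-1}-\nu_{k-1})\ \ge\ -2^d\min(\rho_{k-2},\rho_k).
$$}

Thus $g_k^c(P)\ge0$ as soon as $\rho_{k-2}=0$, or $\rho_k=0$, or no short ascending path leads from a critical point of index $k-1$ to one of index $k$. The last result concerns equality.

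\medskip\noindent\textbf{Theorem B.} \emph{Let $P$ be graded and let $1\le k\le d/2-1$. Then $g_k^c(P)=0$ if and only if $g_k(L_v)=0$ for every vertex $v$. In this case $g_i^c(P)=0$ for all $k\le i\le d/2$.}

\medskip
These statements are proved as Theorems~\ref{thm-a}, \ref{thm-a2} and \ref{thm-b}.

\subsection{State of the art}

The inequality $g_1^c\ge0$ is due to Blind and Blind \cite{blind}. The inequality $g_2^c\ge0$ is the lower bound conjecture of Jockusch \cite{jock}. Klee \cite{klee} proved it for $d=5$, and Folkerts \cite{folk} has recently proved it in all dimensions, using bipartite rigidity. Folkerts also deduces the generalized conjecture for $d=7$.

In the other direction, Adin, Kalmanovich and Nevo \cite{akn} showed that the closed cone spanned by cubical $g$-vectors contains the nonnegative orthant. The conjectured inequalities would therefore describe this cone exactly.

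The simplicial $g$-theorem gives
\begin{equation}\label{pair}
g_k^c(P)+g_{k+1}^c(P)=\sum_v g_k(L_v)\ge0,\qquad 1\le k\le d/2-1,
\end{equation}
but does not separate the two summands. For $k\ge3$ we know of no published proof that $g_k^c\ge0$, except in the top degree when $d$ is odd, and for families whose face numbers can be computed directly. Theorem~A covers every $k$, under a hypothesis that does not involve face numbers.

\subsection{Motivation and discussion}

The inequalities $g_k^c\ge0$ have the form of Morse inequalities for a sheaf of rank $2^d$ on the sphere $K$, with $\sum_v g_i(L_v)$ critical points of index $i$. We construct such a sheaf $\W$ from the coordinates of the vertices.

Its cochain complex has two filtrations. The graded pieces of the first compute the primitive cohomology of the vertex figures. The graded pieces of the second compute the cohomology of the descending links, as in the Morse theory of Bestvina and Brady \cite{bb}. The theorems follow by comparing the two.

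The first filtration plays a role like that of the weight filtration of Steenbrink \cite{ste}, which bounds the cohomology of a nearby fibre by that of the strata of a degeneration. Filtrations of cellular coefficient systems with exterior powers as graded pieces were used by Renaudineau and Shaw \cite{rs} to bound Betti numbers of real hypersurfaces.

The method falls short of the full conjecture for two reasons. First, a height function exists only if the edges can be oriented so that opposite edges of each square are parallel, and Schwartz and Ziegler \cite{sz} constructed cubical polytopes with no such orientation. Second, we do not know how to remove the error term in Theorem~A$'$.

\subsection{Structure of the paper}

Section~2 collects facts about height functions, filtered complexes and face rings. The sheaf $\W$ and its first filtration are constructed in Section~3. Section~4 computes the cohomology of the graded pieces. The theorems are proved in Section~5, and Section~6 gives examples.

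\section{Background}

By a face we mean a nonempty face of $K$. Vector spaces are real, and $\Lambda N$ denotes the full exterior algebra of $N$.

\subsection{Height functions}

Given a height function, every face $\sigma$ has a unique highest vertex $t(\sigma)$ and a unique lowest vertex $b(\sigma)$. The simplices of $L_v^-$, including the empty one, correspond to the faces $\sigma$ with $t(\sigma)=v$.

\begin{lemma}\label{graded}
A graded polytope has a height function $\eta$ such that both $\eta$ and $-\eta$ are admissible.
\end{lemma}

\begin{proof}
Orient the edges in the direction in which the given linear function $\xi$ increases. Opposite edges of a square receive parallel orientations. Hence so do all the edges of a parallel class in any face. The $1$-cochain with value $1$ on each oriented edge is a cocycle. As $H^1(K;\Z)=0$, it is the coboundary of a function $\eta$, which is a height function.

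Realize the vertex figure at $v$ as a section $Q$ of $P$ by a hyperplane separating $v$ from the other vertices. Then $L_v^-$ is the subcomplex of $\partial Q$ induced on the vertices with $\xi<\xi(v)$. It is a deformation retract of $\partial Q\cap\{\xi<\xi(v)\}$.

If $v$ is neither the minimum nor the maximum of $\xi$, then the hyperplane $\xi=\xi(v)$ meets the relative interior of $Q$, and this set is an open ball. At the minimum $L_v^-$ is empty, and at the maximum it is a $(d-2)$-sphere. So the only critical points have index $0$ and $d-1$. The same argument applies to $-\xi$.
\end{proof}

\subsection{Cellular sheaves and filtered complexes}

A \emph{sheaf} $\mathcal G$ on $K$ is a covariant functor from the poset of faces to finite-dimensional vector spaces. After orienting the faces, one obtains the cochain complex
$$
C^m(K,\mathcal G)=\bigoplus_{\dim\sigma=m}\mathcal G(\sigma).
$$
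Its differential is the sum of the maps $\mathcal G(\tau)\to\mathcal G(\sigma)$, where $\tau$ is a facet of $\sigma$, multiplied by the incidence signs.

For a finite-dimensional cochain complex $(C,\partial)$ in nonnegative degrees, put
\begin{equation}\label{chi}
\chi_j(C)=\sum_{i=0}^j(-1)^{j-i}\dim H^i(C)
=\sum_{i=0}^j(-1)^{j-i}\dim C^i-\rk(\partial\colon C^j\to C^{j+1}).
\end{equation}

\begin{lemma}\label{morse}
Let $C$ have a finite filtration by subcomplexes. Then $\chi_j(\gr C)-\chi_j(C)$ is the sum of the ranks of the differentials $d_r$, $r\ge1$, of the spectral sequence, taken from total degree $j$ to total degree $j+1$. In particular it is nonnegative.
\end{lemma}

\begin{proof}
Apply \eqref{chi} to each page $(E_r,d_r)$, $r\ge1$, and add the results.
\end{proof}

Filter $C^\bullet(K,\R)$ by the subcomplexes supported on the faces with $\eta(t(\sigma))\ge a$. The associated graded complex is $\bigoplus_v\widetilde C^{\bullet-1}(L_v^-)$. Since $K$ is a $(d-1)$-sphere, Lemma~\ref{morse} gives $\rho_j\ge0$ for $j\le d-2$. In particular $\mu_1-\mu_0+1\ge0$, so an admissible height function has $\mu_0=1$.

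\subsection{Face rings of simplicial polytopes}

Let $Q\subset\R^{d-1}$ be a simplicial $(d-1)$-polytope with the origin in its interior. Let $R$ be the face ring of $\partial Q$, with one variable $y_w$ for each vertex $w$. Let $\theta_1,\dots,\theta_{d-1}$ be the coordinates of $\sum_w w\,y_w$. Put $\ell=\sum_w y_w$ and $A=R/(\theta_1,\dots,\theta_{d-1})$.

\begin{fact}[\cite{sta,stabook,mcm}]\label{hl}
The sequence $\theta_1,\dots,\theta_{d-1}$ is regular on $R$, and $\dim A_i=h_i(\partial Q)$. For $2i\le d-1$, multiplication by $\ell^{d-1-2i}$ is an isomorphism $A_i\to A_{d-1-i}$.
\end{fact}

\section{The sheaf $\W$}

Fix a height function $\eta$. Put $V=\R^{d+1}$ and $x_v=(1,v)\in V$. For a face $\sigma$, let $V_\sigma$ be the span of the $x_v$ with $v\in\sigma$, and put
$$
N_\sigma=V/V_\sigma,\qquad \dim N_\sigma=d-\dim\sigma .
$$

We shall use the following observation. If $v_0,\dots,v_m$ is an ascending edge path from $b(\sigma)$ to $t(\sigma)$ in a face $\sigma$, then
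\begin{equation}\label{basis}
x_{v_0},\dots,x_{v_m}\ \text{ is a basis of }V_\sigma .
\end{equation}
Indeed, $m=\dim\sigma$. Moreover $v_i$ does not belong to the smallest face containing $v_0,\dots,v_{i-1}$, and hence does not belong to the affine hull of that face.

\subsection{Transport along ascending paths}

Suppose that a number $c_e\in\R^*$ is chosen for each edge. For an edge $e=vw$ with $\eta(w)=\eta(v)+1$, define
$$
T_{vw}\colon\Lambda N_v\to\Lambda N_w,\qquad
\omega\longmapsto c_e\,x_v\wedge\widetilde\omega \pmod{x_w},
$$
where $\widetilde\omega\in\Lambda V$ is a lift of $\omega$. The result does not depend on the lift, because $x_v\wedge x_v=0$.

\begin{lemma}\label{flat}
The numbers $c_e$ can be chosen so that $T_{wu}T_{vw}=T_{w'u}T_{vw'}$ for every square with lowest vertex $v$, highest vertex $u$ and remaining vertices $w,w'$.
\end{lemma}

\begin{proof}
Orient such a square $\sigma$ so that its boundary runs through $v,w,u,w'$ in this order. By \eqref{basis} there is a unique $\lambda(\sigma)\in\R^*$ with
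$$
x_u\wedge x_{w'}\wedge x_v=\lambda(\sigma)\,x_u\wedge x_w\wedge x_v .
$$
Reversing the orientation inverts $\lambda(\sigma)$. Thus $\lambda$ is a cellular $2$-cochain with values in the multiplicative group $\R^*$. The required identity holds if
$$
\frac{c_{vw}\,c_{wu}}{c_{vw'}\,c_{w'u}}=\lambda(\sigma),
$$
that is, if $\lambda$ is the coboundary of $c$. Since $K$ is a sphere of dimension at least $3$, we have $H^2(K;\R^*)=0$. It remains to check that $\lambda$ is a cocycle.

Let $\tau$ be a $3$-face. Each of the six ascending paths $\gamma=(v_0,v_1,v_2,v_3)$ from $b(\tau)$ to $t(\tau)$ gives a nonzero element
$$
x_\gamma=x_{v_3}\wedge x_{v_2}\wedge x_{v_1}\wedge x_{v_0}\in\Lambda^4V_\tau .
$$
These paths can be arranged in a cycle $\gamma_0,\dots,\gamma_6=\gamma_0$ with $\gamma_{i-1}-\gamma_i=\partial\sigma_i$, where $\sigma_1,\dots,\sigma_6$ are the six squares of $\tau$, suitably oriented. The chain $\sum\sigma_i$ is a cycle, so it equals $\pm\partial\tau$. By the definition of $\lambda$ we have $x_{\gamma_i}=\lambda(\sigma_i)x_{\gamma_{i-1}}$. Hence $\prod_i\lambda(\sigma_i)=1$.
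\end{proof}

Fix such a choice. Two ascending paths in a cube with the same ends differ by a sequence of moves across squares. So if $v$ is joined to $u$ by an ascending path inside a face, the composite of the edge maps along this path is a well-defined map $T_{vu}\colon\Lambda N_v\to\Lambda N_u$. It does not depend on the face, since the path lies in the smallest face containing $v$ and $u$. We put $T_{vv}=\mathrm{id}$.

\subsection{Definition of $\W$}

\begin{defn}
Let $\W(\sigma)=\Lambda N_{t(\sigma)}$. For $\tau\subset\sigma$, let the map $\W(\tau)\to\W(\sigma)$ be $T_{t(\tau)t(\sigma)}$. Give the summand $\Lambda^pN_{t(\sigma)}$ the \emph{weight}
$$
\eta(t(\sigma))+d-p .
$$
\end{defn}

By independence of the path, $\W$ is a sheaf. All its values have dimension $2^d$. An edge map raises both the height and the exterior degree by one, so the maps of $\W$ preserve the weight.

\subsection{The filtration by vertices}

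For a vertex $v$, let $\F_v$ be the sheaf with $\F_v(\sigma)=\Lambda N_\sigma$ if $v\in\sigma$, and $\F_v(\sigma)=0$ otherwise. Its nonzero maps are the natural projections. Give $\Lambda^pN_\sigma\subset\F_v(\sigma)$ the weight $\eta(v)+d-p$.

For $v\in\sigma$, write $r_{v,\sigma}\colon\Lambda N_v=\W(v)\to\W(\sigma)$ for the structure map. Put
$$
F_a\W(\sigma)=\sum_{v\in\sigma,\ \eta(v)\le a}\operatorname{im}r_{v,\sigma}.
$$
This is a finite increasing filtration of $\W$ by subsheaves, compatible with the weight.

\begin{prop}\label{gr}
The maps $r_{v,\sigma}$ induce a weight-preserving isomorphism of sheaves
$$
\bigoplus_{\eta(v)=a}\F_v\ \xrightarrow{\ \sim\ }\ F_a\W/F_{a-1}\W .
$$
\end{prop}

\begin{proof}
Let $\sigma$ be an $m$-face and $u=t(\sigma)$. Let $e_1,\dots,e_m\in N_u$ be the images of the vectors $x_w$, where $w$ runs over the neighbours of $u$ in $\sigma$. They form a basis of $V_\sigma/V_u$. Let $J\subset\Lambda N_u$ be the ideal that they generate. Choosing a complement to their span shows that
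\begin{equation}\label{J}
J^l/J^{l+1}=\bigoplus_{|S|=l}e_S\wedge\Lambda N_\sigma,
\qquad e_S=\bigwedge_{i\in S}e_i .
\end{equation}

The vertices $v$ of $\sigma$ correspond to the subsets $S\subset\{1,\dots,m\}$. Here $S$ indexes the edges at $u$ of the smallest face containing $v$ and $u$, and $\eta(v)=\eta(u)-|S|$. Applying \eqref{basis} to this face gives
$$
r_{v,\sigma}(\omega)=c\,e_S\wedge\widetilde\omega ,
$$
where $c\ne0$ is a constant and $\widetilde\omega\in\Lambda V$ is any lift of $\omega$. Hence the image of $r_{v,\sigma}$ is the ideal generated by $e_S$. It follows that $F_a\W(\sigma)=J^{\eta(u)-a}$, where $J^l=\Lambda N_u$ for $l\le0$.

If $\widetilde\omega$ lies in the ideal generated by $V_\sigma$, then its image in $\Lambda N_u$ lies in $J$. So $r_{v,\sigma}$ induces a map from $\Lambda N_\sigma$ to $J^{|S|}/J^{|S|+1}$. This map is an isomorphism onto the summand of \eqref{J} indexed by $S$, which proves the assertion on each face.

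Finally, for $v\in\tau\subset\sigma$, the map $r_{v,\sigma}$ is the composite of $r_{v,\tau}$ with $\W(\tau)\to\W(\sigma)$. The isomorphisms therefore commute with the structure maps.
\end{proof}

\section{The complexes $I_v$}

Put $I_v=C^\bullet(K,\F_v)$. Let $I_v(i)$ be its part of weight $\eta(v)+i$, so that
$$
I_v(i)^m=\bigoplus_{\sigma\ni v,\ \dim\sigma=m}\Lambda^{d-i}N_\sigma .
$$
This complex does not depend on $\eta$, and it vanishes in degrees $m>i$. It is a form of the complex of Ishida \cite{ish}. The connection between such complexes and the Lefschetz theorem is well known; see \cite{oda}. We include the proof of the statement that we need.

\subsection{Comparison with the Koszul complex}

For a neighbour $w$ of $v$, let $a_w\in N_v$ be a positive multiple of the image of $x_w$. We can choose these multiples, and coordinates on $N_v$, so that $a_w=(1,q_w)$, where the $q_w$ are the vertices of a simplicial polytope $Q$ with the origin in its interior and $\partial Q=L_v$. Let $R$, $A$ and $\ell$ be as in Fact~\ref{hl}.

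\begin{lemma}\label{koszul}
The complex $I_v(i)$ has the same cohomology as the two-term complex $A_{i-1}\xrightarrow{\ell}A_i$, placed in degrees $i-1$ and $i$.
\end{lemma}

\begin{proof}
Consider the Koszul complex of $\theta_1,\dots,\theta_{d-1},\ell$ on $R$, in internal degree $i$. Its terms and its differential are
$$
\mathcal K^m=R_m\otimes\Lambda^{i-m}N_v^*,\qquad \sum_w y_w\otimes\iota_{a_w},
$$
where $\iota$ denotes contraction. Since the $\theta$'s form a regular sequence, $\mathcal K$ has the same cohomology as the two-term complex.

For a simplex $\alpha$ of $L_v$, possibly empty, put $y^\alpha=\prod_{w\in\alpha}y_w$. Let $\alpha^\perp\subset N_v^*$ be the annihilator of the vectors $a_w$, $w\in\alpha$. The spaces $y^\alpha\otimes\Lambda^{i-|\alpha|}\alpha^\perp$ span a subcomplex $\mathcal K'\subset\mathcal K$.

Filter both complexes by the size of the support of a monomial. The summand of $\gr\mathcal K$ indexed by $\alpha$ is the part of internal degree $i$ of
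$$
y^\alpha\,\R[y_w:w\in\alpha]\otimes\Lambda N_v^*,
\qquad\text{with differential }\sum_{w\in\alpha}y_w\otimes\iota_{a_w}.
$$
The vectors $a_w$, $w\in\alpha$, are independent. So this is the tensor product of $y^\alpha\otimes\Lambda\alpha^\perp$ with the Koszul resolution of $\R$ over a polynomial ring. Hence $\mathcal K'\to\mathcal K$ is a quasi-isomorphism.

It remains to identify $\mathcal K'$. Fix a nonzero $\Omega\in\Lambda^dN_v^*$. Let $\sigma$ be the face corresponding to an ordered simplex $\alpha=(w_1,\dots,w_m)$, oriented by its edges at $v$ in this order. The map
$$
\Lambda^{d-i}N_\sigma\to\Lambda^{i-m}\alpha^\perp,\qquad
\omega\longmapsto\iota_{a_{w_1}}\cdots\iota_{a_{w_m}}\iota_\omega\Omega
$$
is a well-defined isomorphism. Under these isomorphisms, $\iota_{a_w}$ becomes the projection to the face corresponding to $(w,w_1,\dots,w_m)$. Thus $\mathcal K'\cong I_v(i)$.
\end{proof}

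\subsection{Cohomology below the middle degree}

\begin{prop}\label{local}
For $0\le m\le d/2-1$, the space $H^m(I_v)$ has dimension $g_m(L_v)$ and is concentrated in weight $\eta(v)+m$.
\end{prop}

\begin{proof}
By Lemma~\ref{koszul}, only $I_v(m)$ and $I_v(m+1)$ can contribute. Since $2m+1\le d-1$, Fact~\ref{hl} shows that $\ell$ is injective on $A_{m-1}$ and on $A_m$. Hence $H^m(I_v(m+1))=0$, and $H^m(I_v(m))=A_m/\ell A_{m-1}$ has dimension $g_m(L_v)$.
\end{proof}

\section{Cohomology of $\W$}

Put $C=C^\bullet(K,\W)$. By Proposition~\ref{gr} we have $\gr^FC=\bigoplus_vI_v$. Proposition~\ref{local} and \eqref{gc} therefore give
\begin{equation}\label{key}
g_k^c(P)=\chi_{k-1}(\gr^FC)-(-1)^{k-1}2^d,\qquad 1\le k\le d/2 .
\end{equation}

\subsection{Proof of Theorems A and A$'$}

Group the faces according to their highest vertex:
$$
C=\bigoplus_uC_u,\qquad C_u=\bigoplus_{t(\sigma)=u}\W(\sigma).
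$$
Write $\partial=\partial_0+\partial_1$, where $\partial_0$ preserves each $C_u$ and $\partial_1$ strictly raises $\eta(u)$. Since $T_{uu}$ is the identity,
\begin{equation}\label{second}
(C_u,\partial_0)\cong\widetilde C^{\bullet-1}(L_u^-)\otimes\Lambda N_u .
\end{equation}
The subcomplexes $\bigoplus_{\eta(u)\ge a}C_u$ form a second filtration of $C$, compatible with the weight. The first page of its spectral sequence is
$$
E=\bigoplus_u\widetilde H^{\bullet-1}(L_u^-)\otimes\Lambda N_u,
\qquad \dim E^m=2^d\mu_m .
$$

\begin{thm}\label{thm-a}
If $\eta$ is admissible and has minimum $0$, then $g_k^c(P;q)$ has nonnegative coefficients for $1\le k\le d/2$.
\end{thm}

\begin{proof}
We have $E^m=0$ for $1\le m\le d/2-1$. This range includes $m=1$, because $d\ge4$. Also $\mu_0=1$, so $E^0=\Lambda N_o$, where $o$ is the vertex of height $0$. Consequently
\begin{equation}\label{coh}
H^0(C)\cong\Lambda N_o,\qquad H^m(C)=0\quad\text{for }1\le m\le d/2-1 .
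\end{equation}

Let $C(s)$ be the part of $C$ of weight $s$. The part of $\Lambda N_o$ of weight $s$ is $\Lambda^{d-s}N_o$, so
$$
\chi_{k-1}(C(s))=(-1)^{k-1}\binom ds .
$$
On the other hand, Propositions~\ref{gr} and \ref{local} give
$$
\chi_{k-1}(\gr^FC(s))=\sum_{i=0}^{k-1}(-1)^{k-1-i}\sum_{\eta(v)=s-i}g_i(L_v).
$$
The second number minus the first is the coefficient of $q^s$ in $g_k^c(P;q)$. It is nonnegative by Lemma~\ref{morse}.
\end{proof}

\begin{thm}\label{thm-a2}
For any height function and $2\le k\le d/2$,
$$
g_k^c(P)\ge2^d(\rho_{k-1}-\nu_{k-1})\ge-2^d\min(\rho_{k-2},\rho_k).
$$
\end{thm}

\begin{proof}
Put $j=k-1$. Choose a strong deformation retraction of each complex $\widetilde C^\bullet(L_u^-)$ onto its cohomology, and tensor it with the identity of $\Lambda N_u$. By \eqref{second} this gives an inclusion $\kappa\colon E\to C$, a projection $\pi\colon C\to E$ and a homotopy $\mathsf h$ for $\partial_0$. The operator $\mathsf h\partial_1$ raises $\eta(u)$, so it is nilpotent. The homological perturbation lemma \cite{gug} then says that $(C,\partial)$ is homotopy equivalent to $E$ with the differential
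$$
\partial_E=\sum_{n\ge0}\pm\,\pi\partial_1(\mathsf h\partial_1)^n\kappa .
$$

Choose bases of the spaces $\widetilde H^\bullet(L_u^-)$. Then $\partial_E\colon E^j\to E^{j+1}$ is a matrix of blocks of size $2^d\times2^d$. Its block columns are indexed by the critical points of index $j$, and its block rows by those of index $j+1$. A block leading from a vertex $u$ to a vertex $u'$ is a linear combination of composites of edge maps, taken along ascending paths of positive length from $u$ to $u'$.

A composite of more than $d$ edge maps is zero, since it raises the exterior degree by more than $d$. So the nonzero blocks correspond to edges of the bipartite graph that defines $\nu_j$. By K\H onig's theorem they are covered by $\nu_j$ block rows and block columns. Hence this matrix has rank at most $2^d\nu_j$.

Now \eqref{chi} gives
$$
\chi_j(C)=\chi_j(E,\partial_E)\ge2^d\sum_{i=0}^j(-1)^{j-i}\mu_i-2^d\nu_j
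=2^d\bigl((-1)^j+\rho_j-\nu_j\bigr).
$$
Together with \eqref{key} and Lemma~\ref{morse}, this proves the first inequality. The second follows from
$$
\nu_j\le\min(\mu_j,\mu_{j+1})=\min(\rho_{j-1}+\rho_j,\ \rho_j+\rho_{j+1}).\qedhere
$$
\end{proof}

\subsection{The case of equality}

By Lemma~\ref{graded}, the next statement contains Theorem~B.

\begin{thm}\label{thm-b}
Suppose that both $\eta$ and $-\eta$ are admissible, and let $1\le k\le d/2-1$. Then $g_k^c(P)=0$ if and only if $g_k(L_w)=0$ for all vertices $w$. In this case $g_i^c(P)=0$ for $k\le i\le d/2$.
\end{thm}

\begin{proof}
If all the numbers $g_k(L_w)$ vanish, then $g_k^c=g_{k+1}^c=0$ by \eqref{pair} and Theorem~\ref{thm-a}.

Conversely, suppose that $g_k^c=0$. By \eqref{key} and \eqref{coh} we have $\chi_{k-1}(\gr^FC)=\chi_{k-1}(C)$. Lemma~\ref{morse} shows that
$$
d_1\colon H^{k-1}(\gr^F_aC)\to H^k(\gr^F_{a-1}C)
$$
is zero for every $a$.

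Fix a vertex $w$. The last term of $I_w(k)$ is the sum of the lines $\Lambda^{d-k}N_\sigma$ over the $k$-faces $\sigma\ni w$. By Proposition~\ref{local}, it suffices to show that each of these lines maps to zero in $H^k(I_w(k))$.

Assume first that $w\ne t(\sigma)$. Choose a neighbour $v$ of $w$ in $\sigma$ with $a:=\eta(v)=\eta(w)+1$. Let $\tau$ be the facet of $\sigma$ that contains $v$ but not $w$. Choose $\omega\in\Lambda^{d-k}N_w$ with nonzero image in $\Lambda^{d-k}N_\sigma$. Let $z\in F_aC^{k-1}$ be the cochain supported on $\tau$ with value
$$
r_{v,\tau}(T_{wv}\omega).
$$
Its image in $\gr^F_aC$ lies in the last term of $I_v(k-1)$, so it is a cocycle. Thus $\partial z\in F_{a-1}C$, and $\partial z$ represents $d_1[z]$.

The component of $\partial z$ in $I_w$ is supported on the $k$-faces that contain both $\tau$ and $w$. The only such face is $\sigma$, and
$$
(\partial z)(\sigma)=\pm r_{v,\sigma}(T_{wv}\omega)=\pm r_{w,\sigma}(\omega).
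$$
By Proposition~\ref{gr}, this component generates the line $\Lambda^{d-k}N_\sigma$. Since $d_1[z]=0$, the line maps to zero in cohomology.

If $w=t(\sigma)$, then $w\ne b(\sigma)$, and the same argument applies to $-\eta$. This is legitimate because $I_w(k)$ does not depend on the height function. Hence $g_k(L_w)=0$.

We have shown that $g_k^c=0$ implies $g_{k+1}^c=0$. The last assertion follows by induction.
\end{proof}

\section{Polytopes with admissible height functions}

\subsection{Zonotopes and capping}

A cubical zonotope is graded by any generic linear function, since its $2$-faces are parallelograms. Further examples come from \emph{capping} a facet $\Phi$ \cite{jock}. This operation replaces $\Phi=\Phi\times\{0\}$ by the other facets of $\Phi\times[0,1]$.

\begin{prop}
If $P$ has an admissible height function, then so does the polytope obtained by capping any facet of $P$.
\end{prop}

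\begin{proof}
Put $\eta(v,1)=\eta(v)+1$. The descending link of a new vertex $(v,1)$ is a nonempty simplex, except when $v=t(\Phi)$, in which case it is a $(d-2)$-sphere. The descending links of the old vertices are unchanged, except that the one at $t(\Phi)$ loses a simplex of dimension $d-2$. So only $\mu_{d-2}$ and $\mu_{d-1}$ can change.
\end{proof}

\subsection{Self-crossing zones}

A \emph{zone} is a class of edges under the equivalence relation generated by being opposite in a square. It \emph{crosses itself} if it contains all four edges of some square. In that case $K$ has no cubical map to a cube that is injective on each face.

\begin{prop}
For every $d\ge5$ there is a cubical $d$-polytope with an admissible height function and a zone that crosses itself.
\end{prop}

\begin{proof}
The dual of the square antiprism has vertices $o,a_i,b_i,z$, where $i\in\Z/4$. Its faces are the squares
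$$
(o,a_i,b_i,a_{i+1}),\qquad (a_{i+1},b_i,z,b_{i+1}).
$$
Give $o,a_i,b_i,z$ the heights $0,1,2,3$. Passing to opposite edges leads from $oa_i$ through $a_{i+1}b_i$, $b_{i+1}z$ and $a_{i+2}b_{i+2}$ to $oa_{i+3}$. So all sixteen edges lie on one closed zone, which passes twice through each square.

Let $B$ be a Schlegel diagram based at a square containing $z$. Removing this square cuts the zone into two pieces, so $B$ has at most two zones. Some vertex $a_i$ is interior to $B$, and any two of the three edges at this vertex lie in a common square. Two of them belong to the same zone, which therefore crosses itself.

A Schlegel diagram is a regular subdivision. Hence there is a positive concave function $\phi$ on the quadrilateral $|B|$ whose domains of linearity are the squares of $B$. As in the lifted prism construction of \cite{sz}, put
$$
P=\{(x,y)\in|B|\times\R^{d-2}:\ |y_i|\le\phi(x)\text{ for all }i\}.
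$$
The map $(x,y)\mapsto(x,y/\phi(x))$ identifies $\partial P$ with the boundary complex of the ball $\widehat B=B\times[-1,1]^{d-2}$. So $P$ is cubical. Its boundary contains a copy of $B$, and hence a zone that crosses itself.

Give the vertex $(v,y)$ the height of $v$ plus the number of positive $y_i$. In $B$, the descending links of $a_i$, $b_i$ and $z$ are a point, an edge and a path respectively. A descending link in $\widehat B$ is the join of a descending link in $B$ with a simplex, possibly empty. It is therefore contractible at every vertex but the lowest.

The interior faces of $\widehat B$ have dimension at least $d-2$. So the descending links in $\widehat B$ and in $\partial P$ have the same $(d-4)$-skeleton. It follows that $\mu_i=0$ for $1\le i\le d-4$. This suffices, because $\lfloor d/2\rfloor-1\le d-4$ for $d\ge5$.
\end{proof}

\end{document}
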